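\documentclass[a4paper,twocolumn,aps]{revtex4}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\Imm}{\mathop{\mathrm{Im}}}
\newcommand{\Ree}{\mathop{\mathrm{Re}}}
\newcommand{\by}{\mathbf{y}}

\begin{document}

\title{Spin wave lines of a polarized Fermi liquid to all orders in the dipolar field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the NMR absorption by standing spin waves in a cylindrical cell
without expanding in the demagnetizing field. The calculation is asymptotically
exact for narrow lines and for a wavelength small compared with the radius $R$.
Each line is the intrinsic Lorentzian convolved with the spectral density of an
explicit two-dimensional operator, and is never narrower than that Lorentzian.
At low temperature it splits into magnetostatic satellites. At higher temperature
it acquires a temperature-independent excess width, which we find in closed form.
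This width imitates zero-temperature damping with an anisotropy temperature
proportional to the polarization.

The dipolar error in the transverse relaxation time is thus governed by a
parameter that grows on cooling. This parameter is about $0.5$ under conditions
for which first order perturbation theory predicted an error of $4\%$. For a cell
of any shape we also give an exact relation that determines the anisotropy
temperature with no dipolar error.
\end{abstract}

\maketitle

\section{Introduction}

The relaxation of a transverse spin current in a polarized Fermi liquid at very
low temperature has long been debated. Kinetic theory gives a rate proportional
to $T^2+T_{\rm a}^2$, where the anisotropy temperature $T_{\rm a}$ is proportional
to the polarization \cite{Meyerovich,Mullin}. Fomin argued that $T_{\rm a}=0$
\cite{Fomin}, and the spin wave widths measured by Vermeulen and Roni were
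compatible with this \cite{VR}. Later spin echo measurements \cite{Akimoto} and
later theory \cite{Mineev} favor a finite $T_{\rm a}$. Further spin wave
measurements were reported in Ref.~\cite{PV}.

The quantity sought is a small constant added to a rate, so any effect that
imitates such a constant has to be understood. For spin echoes, restricted
diffusion \cite{Buu} and heating \cite{Ragan} are known to do so. For spin waves
the natural suspect is the demagnetizing field, which also grows with the
polarization.

Krotkov, Mineev and Vermeulen (KMV) included this field in the Leggett equations
\cite{KMV}. They solved the problem numerically for a sphere. For a cylinder,
the geometry of Ref.~\cite{VR}, they used first order perturbation theory and
estimated the error in the relaxation time at $4.2\%$. We know of no calculation
of these lines in a cylinder that goes beyond the first order.

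There is a reason to go beyond it. A field gradient confines a spin wave to a thin
layer at one end of the cell, and the observed line corresponds to a state uniform
along this layer. The dipolar energy of that state is small compared with the
distance between observed lines. It is \emph{large}, however, compared with the
distance between the radial modes belonging to one line. Many radial modes
therefore mix, and the first order gives only the center of gravity of their
absorption.

Here we take this mixing into account completely. The result is the line shape
(\ref{shape}), valid at any fixed ratio of the dipolar frequency to the distance
between lines and for any convex cross-section. It contains a broadening,
Eq.~(\ref{excess}), that is absent in the first order and imitates a finite
$T_{\rm a}$.

Section II sets up the equations. In Sec.~III we give the line shape in a cylinder
and work out its consequences for the relaxation time. Section IV contains an
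exact relation for an arbitrary cell, and Sec.~V discusses the results and their
limits. The longer proofs are in the Appendices.

\section{Statement of the problem}

\subsection{Basic equations}

We start from the linearized equation of motion of Ref.~\cite{KMV}, which follows
from the Leggett equations \cite{Leggett}. The co-rotating magnetization driven by
an rf field $h$ obeys $(\mathcal H-\omega)m=\omega_Mh/4\pi$, with zero normal
derivative at the walls and
\begin{equation}
\mathcal H=\tilde D\partial^2+\omega_L+Gz
+\frac{\omega_M}{2}\bigl(1-2\hat n[1]-\hat n\bigr).
\label{H}
\end{equation}
Here $\omega_L$ is the Larmor frequency at $z=0$, $G$ is its gradient, and
$\omega_M=4\pi\gamma M$. The operator
\begin{equation}
\hat n[f]=-\frac1{4\pi}\partial_z^2\int_{\rm cell}
\frac{f(\mathbf r')\,d^3r'}{|\mathbf r-\mathbf r'|}
\end{equation}
gives the demagnetizing field. In (\ref{H}) the function $\hat n[1]$ describes the
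static field and $\hat n$ the rotating one. The diffusion coefficient is
\begin{equation}
\tilde D=D\Bigl(1+\frac iC\Bigr)=\frac{w^2}{3(\Omega-i/\tau_1)},
\qquad C=\Omega\tau_1,
\label{D}
\end{equation}
where $w$ and $\tau_1$ are the renormalized Fermi velocity and relaxation time,
and $\Omega\propto M$ is the precession frequency in the molecular field. We take
$D,G,C,\omega_M>0$.

For a uniform rf field the absorption is proportional to $\Imm\overline\chi$, where
\begin{equation}
\overline\chi(\omega)=\langle1|(\mathcal H-\omega)^{-1}|1\rangle .
\label{chi}
\end{equation}
We study this function directly, since individual eigenfrequencies need not be
resolved.

\subsection{Dipolar operator in a cylinder}

Let the cell have height $L$ and cross-section $RS$. Here $S$ is a fixed bounded
convex domain of area $A$ and perimeter $P$, for example the unit disk. With the
wavelength $\xi=(D/G)^{1/3}$ we introduce
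\begin{gather}
x=\frac{L-z}{\xi},\qquad \by=\frac{\mathbf r_\perp}{R},\qquad \ell=\frac L\xi,
\nonumber\\
\epsilon=\frac\xi R,\qquad \lambda=\frac{\omega_M}{\xi G}.
\end{gather}
Functions of $\by$ are continued by zero outside $S$. Let $\Lambda$ denote
multiplication by the modulus of the wave vector conjugate to $\by$, that is,
\begin{equation}
\Lambda f(\by)=\frac1{2\pi}\,{\rm p.v.}\!\int
\frac{f(\by)-f(\by')}{|\by-\by'|^3}\,d^2y'.
\label{Lambda}
\end{equation}
The operator $e^{-t\Lambda}$ has the positive Poisson kernel
$t/[2\pi(t^2+|\by-\by'|^2)^{3/2}]$.

The transverse Fourier transform of $1/|\mathbf r|$ is $2\pi e^{-k|z|}/k$.
Differentiating it twice we find $\hat n=1-W$, with
\begin{equation}
Wf(x)=\frac\epsilon2\int_0^\ell\Lambda e^{-\epsilon|x-x'|\Lambda}f(x')\,dx'.
\label{W}
\end{equation}
This is the Fourier multiplier $k_\perp^2/k^2$ restricted to the cell, so
$0\le W\le1$. Applying it to a constant gives $\hat n[1]=\frac12-\frac12Q+B$, where
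\begin{equation}
Q=1-e^{-\epsilon x\Lambda}1_S,\qquad
B=\tfrac12e^{-\epsilon(\ell-x)\Lambda}1_S,
\label{QB}
\end{equation}
and $1_S$ is the indicator function of $S$. The function $Q$ describes the finite
size of the upper wall, and $4\pi B$ is the solid angle subtended by the lower
wall. Thus, with no approximation,
\begin{gather}
\mathcal H=\omega_L+GL-\tfrac12\omega_M-\xi G\mathcal L,\nonumber\\
\mathcal L=-\Bigl(1+\frac iC\Bigr)(\partial_x^2+\epsilon^2\nabla^2)+x
+\lambda B-\frac\lambda2(Q+W),
\label{L}
\end{gather}
where $\nabla$ acts on $\by$.

\section{Finite-cylindrical cell}

\subsection{Line shape}

Without the dipolar field the lines are labeled by the normalized functions
$\phi_n(x)\propto{\rm Ai}(x-a_n)$ on $x>0$. Here $n=0,1,\dots$, and
$a_n=1.019,\,3.248,\,4.820,\dots$ are the moduli of the zeros of ${\rm Ai}'$.
For $C\gg1$ the intrinsic half-width is
\begin{equation}
\Gamma_n=a_n\xi G/3C.
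\end{equation}
We need two of the positive constants tabulated in Ref.~\cite{KMV},
\begin{equation}
\Phi_n=\frac12\Bigl(\int_0^\infty\!\phi_n\,dx\Bigr)^2,\qquad
\Psi_n=\int_0^\infty\! x\phi_n^2\,dx .
\end{equation}
The virial theorem gives $\Psi_n=2a_n/3$ and $\int\phi_n'^2dx=a_n/3$. The first
values of $\Phi_n$ are $1.120$, $0.938$ and $0.695$.

Let $B_0$ be the maximum of $B(0,\by)$. We measure the frequency by the variable
$\zeta$ defined by
\begin{gather}
\omega=\omega_n+\zeta\,\xi G/C,\nonumber\\
\omega_n=\omega_L+GL-\omega_M(\tfrac12+B_0)-a_n\xi G,
\label{zeta}
\end{gather}
and consider the limit
\begin{gather}
\epsilon\to0,\quad C\to\infty,\quad C\epsilon^2\to0,\quad\lambda=O(1),\nonumber\\
\frac{C\lambda\epsilon}{2}=\frac{C\omega_M}{2RG}\to g,\qquad 0\le g<\infty.
\label{limit}
\end{gather}
The condition $C\epsilon^2\to0$ means that the low radial modes would not be
resolved in the absence of the dipolar field. Neither $\lambda$ nor $g$ is assumed
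small.

The field of the lower wall varies across the upper one by
$O(\omega_MR^4/L^4)$. We allow this variation to be comparable with the line
width, but not much larger. More precisely, we assume that $L\ge R$, that
$C\lambda(R/L)^4$ is bounded, and that
\begin{equation}
C\lambda\,[B_0-B(0,\by)]\to U(\by)
\label{U}
\end{equation}
uniformly in $S$. For $g>0$ this requires $L/R$ to grow, though only as
$\epsilon^{-1/4}$.

Define the transverse operator
\begin{gather}
K_n=\Phi_n\Lambda+\Psi_nV,\label{K}\\
V(\by)=\frac1{2\pi}\int_{\by'\notin S}\frac{d^2y'}{|\by-\by'|^3},
\end{gather}
acting on functions in $S$. Its two terms come from the rotating and the static
field, respectively. If $d$ is the distance from $\by$ to the rim, then
$1/\pi d\le V\le1/d$. Appendix \ref{AppSA} shows that $K_n$ needs no boundary
condition: it is essentially self-adjoint on smooth functions that vanish near
the rim.

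Let $\mu_n$ be the spectral measure of $gK_n+U$ in the normalized uniform state
$A^{-1/2}$. It is a probability measure. Our main result is the following.

\emph{In the limit (\ref{limit}), (\ref{U}), for each $n$ and uniformly for bounded
real $\zeta$,}
\begin{equation}
\frac{G\,\Imm\overline\chi}{2\Phi_nCAR^2}\to
I_n(\zeta)=\int\frac{(a_n/3)\,d\mu_n(t)}{(t-\zeta)^2+(a_n/3)^2}.
\label{shape}
\end{equation}

The proof is given in Appendix \ref{AppShape}. Formally, one replaces $Q$ by
$\epsilon xV$ and the kernel of $W$ by $\epsilon\Lambda/2$, and averages over
$\phi_n$. These replacements fail within a distance $\xi$ of the rim, where the
dipolar term is as large as the others. The proof shows that this region drops out
for any bounded $\lambda$.

For $g=U=0$ Eq.~(\ref{shape}) is the usual Lorentzian. For $g=0$ and $U\ne0$ it
describes inhomogeneous broadening by the field of the lower wall. We turn to the
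general case.

\subsection{Lower bound on the width}

Let $\zeta_0$ be any maximum of $I_n$. Then
\begin{equation}
I_n(\zeta)\ge I_n(\zeta_0)\,\frac{(a_n/3)^2}{(\zeta-\zeta_0)^2+(a_n/3)^2}.
\label{bound}
\end{equation}
To prove this, shift and rescale the variables so that $\zeta_0=0$ and $a_n/3=1$.
Denote by a bar the average with the probability measure
$d\mu_n/[(1+t^2)I_n(0)]$. The condition $I_n'(0)=0$ reads
$\overline{t/(1+t^2)}=0$. Jensen's inequality then gives
\begin{align}
\frac{I_n(\zeta)}{I_n(0)}
&=\overline{\Bigl(1+\frac{\zeta^2-2t\zeta}{1+t^2}\Bigr)^{-1}}\nonumber\\
&\ge\Bigl(1+\zeta^2\,\overline{(1+t^2)^{-1}}\Bigr)^{-1}\ge\frac1{1+\zeta^2}.
\end{align}

\emph{Every peak therefore has a half-width of at least $\Gamma_n$.} The last
inequality is strict for $\zeta\neq0$ unless $\mu_n$ is concentrated at one point.
For $g>0$ this cannot happen. Indeed, $K_n\ge\Psi_nV$ and $\int_SV\,d^2y=\infty$,
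so the uniform state is not an eigenstate.

Thus for every $g>0$ the width exceeds $\Gamma_n$ by a finite factor. The relative
error predicted in the first order is $O(\lambda\epsilon\ln(1/\epsilon))$
\cite{KMV}, which tends to zero in the same limit. The first order estimate is
therefore not valid for narrow lines.

\subsection{Dipolar contribution to the width}

For $C\gg1$ the wavelength $\xi$ does not depend on temperature. Changing $T$ at
fixed $M$ and $G$ then changes $g$ and $U$ by the same factor. We put $U=gu$, with
$u\ge0$ fixed and bounded, and introduce
\begin{equation}
\omega_d=\frac{\omega_M\xi}{2R},\quad
\nu=\frac{\omega-\omega_n}{\omega_d},\quad
\eta=\frac{\Gamma_n}{\omega_d}=\frac{a_n}{3g}.
\end{equation}
If $\varrho$ is the spectral measure of $K_n+u$ in the uniform state, the line is
proportional to $\Imm F(-\nu-i\eta)$, where
\begin{gather}
F(p)=\int\frac{d\varrho(t)}{t+p}=\frac1p-\frac{\Sigma(p)}{p^2},\nonumber\\
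\Sigma(p)=\int\frac{tp}{t+p}\,d\varrho(t).
\label{F}
\end{gather}

Consider first $\eta\gg1$, and let the rim be smooth. In Appendix \ref{AppWing} we
prove that, as $\eta\to\infty$,
\begin{gather}
\frac{\Sigma(\eta)}{\ln\eta}\to c_n=\frac{(\Phi_n+\Psi_n)P}{\pi A},\label{cn}\\
\Sigma(\eta p)-\Sigma(\eta)\to c_n\ln p.\label{log}
\end{gather}
The second limit is locally uniform in the $p$ plane cut along the negative axis.
The origin of the logarithm is simple. Near the rim the local frequency shift
grows as $1/d$, so the fraction of the area with a shift larger than $t$ falls off
only as $1/t$.

From (\ref{F}) we have $1/F=p+\Sigma+O(\Sigma^2/p)$. Setting
$\nu=\Sigma(\eta)+\eta\sigma$ and using (\ref{log}), we get for bounded $\sigma$
\begin{equation}
1/F=-\eta(\sigma+i)+c_n\ln(-\sigma-i)+o(1).
\end{equation}
Hence
\begin{gather}
\eta\Imm F=\frac1{1+\sigma^2}+\frac{c_n}{\eta}\,\Delta(\sigma)+o(1/\eta),\nonumber\\
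\Delta(\sigma)=-\Imm\frac{\ln(-\sigma-i)}{(\sigma+i)^2}.
\label{expansion}
\end{gather}
There is no other peak of comparable height. Since $\varrho$ is a fixed probability
measure, $\eta\Imm F$ tends to $1/(1+\sigma^2)$ uniformly on the whole axis.

Now $\Delta(0)=-\pi/2$ and $\Delta(\pm1)=\pm\frac14\ln2$. The maximum of
(\ref{expansion}) is therefore $1-\pi c_n/2\eta+o(1/\eta)$, and half of it is
reached at
\begin{equation}
\sigma_\pm=\pm\Bigl[1+\frac{c_n}{2\eta}(\pi\pm\ln2)\Bigr]+o(1/\eta).
\end{equation}
The half-width in $\nu$ is $\eta+\pi c_n/2+o(1)$. In ordinary units the observed
half-width is $\Gamma_n+\delta\Gamma_n$, where for $g\to0$
\begin{equation}
\delta\Gamma_n=\Bigl(\Phi_n+\frac{2a_n}{3}\Bigr)\frac{P}{4A}\,\frac{\omega_M\xi}{R}.
\label{excess}
\end{equation}
The limit $g\to0$ is taken here after the limit (\ref{limit}).

The excess width (\ref{excess}) does not depend on temperature or on $u$. It depends
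on the cross-section only through the ratio of perimeter to area. For a circular
cylinder $P/A=2$.

The midpoint of the line is shifted by $\omega_d[\Sigma(\eta)+O(1)]$. For a circular
cylinder this is, with logarithmic accuracy,
\begin{equation}
(\Phi_n+\Psi_n)\frac{\omega_M\xi}{\pi R}\ln\frac{\Gamma_n}{\omega_d}.
\label{shift}
\end{equation}
The first order shift of Ref.~\cite{KMV} has the same coefficient, with $\ln(R/\xi)$
in place of $\ln(\Gamma_n/\omega_d)$. This agreement is a check on (\ref{cn}).
Indeed, $\Sigma(p)$ is the first moment of $\varrho$ cut off at $t\sim p$. The center
of gravity includes the whole wing, up to $t\sim R/\xi$. The visible line responds
only to the part of the wing within its own width.

\subsection{Splitting of the lines}

Now let $\eta\to0$. The form domain of $K_n+u$ consists of functions in the Sobolev
space $H^{1/2}$ supported in the closure of $S$. It is compactly embedded in
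$L^2(S)$, so the spectrum is discrete. The line (\ref{shape}) then separates into
Lorentzians at $\omega_n+\omega_dt_j$, where $t_j$ are the eigenvalues. Each has the
intrinsic half-width $\Gamma_n$.

The lowest of these satellites is always excited. Replacing a function by its
modulus does not increase the quadratic form (\ref{form}) of $\Lambda$. There is
thus a non-negative ground state, and it overlaps the uniform state.

The relative dipolar error in the width therefore vanishes both for $g\to0$ and for
$g\to\infty$. A constant excess width is seen only above the temperature at which
the satellites separate.

\subsection{Dipolar error in the relaxation time}

Suppose that the half-width measured in a circular cylinder is interpreted as
$a_n\xi G/3C_{\rm app}$. For small $g$, Eq.~(\ref{excess}) gives
\begin{equation}
\frac1{C_{\rm app}}=\frac1C+\alpha_n\frac{\omega_M}{RG},\qquad
\alpha_n=1+\frac{3\Phi_n}{2a_n},
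\label{Capp}
\end{equation}
with $\alpha_n=2.65,\,1.43,\,1.22$ for $n=0,1,2$. The relative error is $2g\alpha_n$.
Since $\alpha_n$ is close to unity for the higher lines, their widths remain nearly
linear in their positions. The linear fit used in Ref.~\cite{VR} would then hardly
reveal the effect.

Multiplying (\ref{Capp}) by $\Omega$ we obtain
\begin{equation}
\frac1{\tau_{\rm app}}=\frac1{\tau_1}+\alpha_n\frac{\Omega\,\omega_M}{RG}.
\label{tauapp}
\end{equation}
Both $\Omega$ and $\omega_M$ are proportional to $M$. A liquid with $1/\tau_1=bT^2$
thus appears to have the rate $b(T^2+T_d^2)$, where
\begin{equation}
T_d=\Bigl(\frac{\alpha_n\Omega\,\omega_M}{bRG}\Bigr)^{1/2}\propto\frac{M}{\sqrt{RG}}.
\label{Td}
\end{equation}
\emph{This is the dependence on temperature and polarization expected of true
zero-temperature damping.} The two are distinguished by the dependence of $T_d$ on
$R$, $G$ and $n$.

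\begin{table}
\caption{\label{tab}Parameters of the experiment \cite{VR} at $20$ mK, evaluated
from Table I of Ref.~\cite{KMV}; $M_0$ is the equilibrium magnetization. The last
two columns give the leading relative error $2g\alpha_2$ from (\ref{Capp}) and the
first order error parameter of Ref.~\cite{KMV}. The first row lies outside the
range of the present theory.}
\begin{tabular}{ccccccc}
\hline
$M/M_0$&$C$&$\lambda$&$C\lambda^2$&$g$&$2g\alpha_2$&Ref.~\cite{KMV}\\
\hline
1&9.6&0.16&0.24&0.016&(0.04)&0.010\\
2&19&0.39&3.0&0.065&0.16&0.020\\
3&29&0.68&13&0.15&0.36&0.031\\
4&39&1.0&39&0.27&0.64&0.042\\
\hline
\end{tabular}
\end{table}

Table \ref{tab} lists the parameters of Ref.~\cite{VR}. In all rows $\epsilon\le0.022$
and $C\epsilon^2<0.01$. For $L=2R$ the function $B(0,\by)$ varies by about $0.011$,
so the left side of (\ref{U}) stays below $0.5$. For $g>0$ the limit (\ref{limit})
also implies $C\lambda^2\to\infty$, which is a fair description only at the higher
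polarizations.

The entries $2g\alpha_2$ are estimates. We have not bounded the rate of convergence
in (\ref{shape}), and in the last rows $g$ is not small, so that the full line shape
should be used. They do show that the parameter $2g$ controlling the error reaches
about $0.5$, an order of magnitude above the first order estimate.

\section{Cell of an arbitrary shape}

True and apparent damping can also be separated without solving the magnetostatic
problem. The argument holds for any cell, including a sphere, and for any values of
$C$, $\omega_M$ and $\xi/R$.

Let $\delta=\omega-\omega_L$. By (\ref{H}) and (\ref{chi}), $\overline\chi$ is a
homogeneous function of degree $-1$ of $\delta$, $G$, $\omega_M$ and $\tilde D$. Away
from its poles it is holomorphic in $\tilde D$. Temperature enters only through the
rate $r=1/\tau_1$ in (\ref{D}), and $r$ may depend on $M$ as well. As in the Leggett
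equations, the Fermi liquid parameters are taken to be constant.

Define
\begin{equation}
\mathcal E=1+\delta\,\partial_\delta+G\partial_G+M\partial_M,
\end{equation}
where $\partial_M$ is taken at fixed $\delta$, $G$ and $T$. Euler's theorem and the
chain rule give
\begin{align}
\mathcal E\overline\chi&=(M\partial_M\ln\tilde D-1)\,
\tilde D\partial_{\tilde D}\overline\chi,\nonumber\\
T\partial_T\overline\chi&=(T\partial_T\ln\tilde D)\,
\tilde D\partial_{\tilde D}\overline\chi .
\end{align}
The geometry and the dipolar field enter only through the common factor. Using
$\tilde D\propto(\Omega-ir)^{-1}$ we find, wherever the denominators do not vanish,
\begin{equation}
\frac{\mathcal E\overline\chi}{T\partial_T\overline\chi}
=\frac{r+M\partial_Mr+2i\Omega}{T\partial_Tr}.
\label{identity}
\end{equation}
For $r=b(T^2+T_{\rm a}^2)$ with $T_{\rm a}\propto M$ this becomes
\begin{equation}
\frac{\mathcal E\overline\chi}{T\partial_T\overline\chi}
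=\frac12+\frac{3T_{\rm a}^2}{2T^2}+\frac{i\Omega}{bT^2}.
\end{equation}

Both $b$ and $T_{\rm a}$ are thus expressed through the signal with no dipolar error.
The price is that derivatives of the complex signal are needed, and that the phase
of their ratio must be known to better than $1/C$.

\section{Discussions}

\subsection{The method}

The reduction to a transverse operator has an analog in ferromagnetic films. The
resonance of a normally magnetized disk is known to split into magnetostatic modes
that are sensitive to the inhomogeneous static field \cite{Yukawa,Kakazei}. Sharp
dipolar lines are also known in polarized liquids and liquid films
\cite{Sauer,films}. The satellites of Sec.~III D are of the same nature. In our case
the film is a layer selected by the field gradient inside a thick sample, and each
line has its own operator $K_n$.

A one-sided wing decaying as $1/t^2$ is familiar from Landau's distribution of
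ionization losses \cite{Landau}. Its coefficient in our problem is not given by a
local argument alone, because $\Lambda$ is as large as $V$ near the rim.
Appendix \ref{AppWing} takes both into account.

The mathematical tools are standard. We use convergence of resolvents on a core
\cite{KatoBook}, Kato's inequality \cite{Kato} in its pointwise fractional form
\cite{Cordoba}, and power functions as barriers \cite{Bogdan}. Operators such as
$K_n$ on a half-space, including their cores, are studied in Ref.~\cite{Frank}.
Appendix \ref{AppSA} is auxiliary and is included to keep the derivation
self-contained.

\subsection{Main results}

For the equation of motion of Ref.~\cite{KMV} we have replaced the first order
treatment of a cylinder by the line shape (\ref{shape}), which holds to all orders
in the demagnetizing field. The error in the relaxation time is controlled by
$2g=C\omega_M/RG$. In contrast to the first order parameter, it contains the factor
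$C$ and grows on cooling.

By (\ref{bound}), this error has a definite sign. In the limit considered, an upper
bound on $1/\tau_1$ deduced from a measured width is safe at any dipolar strength.
To this extent the conclusion of Ref.~\cite{KMV} is confirmed and extended. A
positive $T_{\rm a}$ deduced from the widths is not safe, because the dipolar field
alone produces the apparent value (\ref{Td}). To establish it one should vary $RG$,
resolve the satellites, or use (\ref{identity}).

We have not reanalyzed the data of Refs.~\cite{VR,PV}, and our results do not decide
whether $T_{\rm a}$ is finite. The line shape has been derived for a cylinder only.
For a sphere at arbitrary dipolar strength one has the numerical spectra of
Ref.~\cite{KMV} and the exact relation (\ref{identity}).

\appendix

\section{Self-adjointness of the transverse operator\label{AppSA}}

Let $K=\Phi\Lambda+\Psi V$ with $\Phi,\Psi>0$. We show that $K$ is essentially
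self-adjoint on $C_c^\infty(S)$, the smooth functions of compact support in $S$. We
treat together a bounded convex $S$ and the half-line $x>0$ with $V=1/\pi x$. The
latter case is needed in Appendix \ref{AppWing}.

The complement of a convex $S$ contains a half-plane at distance $d$ and lies outside
the disk of radius $d$. This gives $1/\pi d\le V\le1/d$. We also have
$\|\Lambda f\|\le\|\nabla f\|$ and Hardy's inequality $\|f/d\|\le2\|\nabla f\|$.
Hence $K$ is bounded from the Sobolev space $H_0^1(S)$ to $L^2(S)$, and $H_0^1(S)$
lies in the domain of the closure of $K$.

Since $K$ is real and non-negative, it is enough to prove the following for one
$p>0$: a real $\psi\in L^2(S)$ orthogonal to $(K+p)C_c^\infty(S)$ is zero.

\subsection{A positive barrier}

For $0<s<1$ the harmonic extension of $x_+^s$ to a half-plane is
$\rho^s\sin[s(\pi-\vartheta)]/\sin\pi s$ in polar coordinates. Its normal derivative
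gives
\begin{equation}
\Lambda x_+^s=s\cot(\pi s)\,x^{s-1},\qquad x>0.
\label{power}
\end{equation}
Choose $s>1/2$ so close to $1/2$ that $\Phi s\cot\pi s+\Psi/\pi>0$.

For bounded $S$ put $f_0=d^s$, which belongs to $H_0^1(S)$. Given $\by$, let $x$ be the
signed distance from the supporting line at the nearest point of the rim. By convexity
$f_0\le x_+^s$ everywhere, with equality at $\by$. The Poisson kernel is positive, so
at this point
\[
(1-e^{-t\Lambda})f_0\ge(1-e^{-t\Lambda})x_+^s .
\]
Dividing by $t$ and letting $t\to0$ we get $\Lambda f_0\ge s\cot(\pi s)d^{s-1}$ almost
everywhere. Therefore $Kf_0>0$.

For the half-line put $f_0=x^s(1+x)^{-1-s}$, which is again in $H_0^1$. By (\ref{power}),
\[
Kf_0=(\Phi s\cot\pi s+\Psi/\pi)\,x^{s-1}+O(1)
\]
near zero. At large $x$ we have $f_0\sim1/x$ and $Kf_0=O(x^{-2}\ln x)$. In between,
$Kf_0$ is bounded.

In both cases we can thus fix $p>0$ such that $(K+p)f_0>0$.

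\subsection{Kato's inequality}

The orthogonality means that inside $S$ the distribution $\Lambda\psi$ equals
$h=-(\Psi V+p)\psi/\Phi$. This function is locally square integrable. Let $\psi_j$ be
mollifications of $\psi$. Then $\Lambda\psi_j\to h$ in $L^2$ on compact subsets of $S$.

The function $\beta(\psi)=(\psi^2+t^2)^{1/2}-t$ is convex, so (\ref{Lambda}) implies
$\Lambda\beta(\psi_j)\le\beta'(\psi_j)\Lambda\psi_j$. The same holds in one dimension.
Integrate this against $0\le f\in C_c^\infty(S)$, and let first $j\to\infty$ and then
$t\to0$. The result is
$\langle|\psi|,\Lambda f\rangle\le\langle h\,{\rm sgn}\,\psi,f\rangle$, that is,
\begin{equation}
\langle|\psi|,(K+p)f\rangle\le0.
\end{equation}
By continuity this holds for all non-negative $f\in H_0^1(S)$. Taking $f=f_0$ gives
$\psi=0$.

\section{Derivation of the line shape\label{AppShape}}

Put $E=a_n+\lambda B_0-\zeta/C$ and $\mathcal R=(\mathcal L-E)^{-1}$. By (\ref{L}) and
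(\ref{zeta}),
\begin{equation}
\overline\chi=-(R^2/G)\langle1,\mathcal R1\rangle,
\label{chiR}
\end{equation}
with the scalar product taken in the measure $dx\,d^2y$.

The norm of the source $1$ grows with $\ell$. We therefore also use the norm
$\|h\|_-=\|h/(1+x)\|$ on $(0,\infty)\times S$, and call the corresponding space $X_-$.
It contains the constants. Functions are restricted to $x<\ell$ before $\mathcal R$
is applied, and the result is continued by zero. Constants in the estimates are
uniform in the limit (\ref{limit}) for bounded $\zeta$.

\subsection{Bounds on the Green operator}

Let $q=\langle\psi,(\mathcal L-E)\psi\rangle$, and let $N\ge1$ be an upper bound for
$|E|+\lambda$. The operator $B-(Q+W)/2$ is Hermitian with norm at most $1$. Hence
\begin{equation}
\Imm q\ge\|\partial_x\psi\|^2/C,\qquad
\Ree q\ge\langle\psi,x\psi\rangle-N\|\psi\|^2.
\end{equation}
For $2X\le\ell$, integrate the inequality
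\[
|\psi(x)|^2\le2|\psi(x+X)|^2+2X\int_x^{x+X}|\partial_x\psi|^2
\]
over $0<x<X$ and over $S$. This gives
\begin{equation}
\|\psi\|^2\le\frac3X\langle\psi,x\psi\rangle+2X^2\|\partial_x\psi\|^2 .
\end{equation}
With $X=6N$ we obtain $\|\psi\|^2\le(6/X+4X^2C)|q|$. The spectrum of $\mathcal L$ is
discrete, so $\mathcal R$ exists and $\|\mathcal R\|=O(C)$.

Next let $\mathcal L_0$ be $\mathcal L$ at $\lambda=0$, and let
$\mathcal R_0=(\mathcal L_0+1)^{-1}$. For $C\ge1$, integration by parts gives
\begin{align*}
&\Ree\langle(1+x)\psi,(\mathcal L_0+1)\psi\rangle\\
&\quad\ge\|\partial_x\psi\|^2-\sqrt2\,\|\psi\|\|\partial_x\psi\|+\|(1+x)\psi\|^2\\
&\quad\ge\tfrac12\|(1+x)\psi\|^2 .
\end{align*}
The same holds for the adjoint operator. Consequently
\begin{equation}
\|(1+x)\mathcal R_0h\|\le2\|h\|,\qquad\|\mathcal R_0h\|\le2\|h\|_-.
\label{R0}
\end{equation}
The operator $Y=\mathcal L-E-\mathcal L_0-1$ is uniformly bounded, and
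\begin{equation}
\mathcal R=\mathcal R_0-\mathcal RY\mathcal R_0=\mathcal R_0-\mathcal R_0Y\mathcal R.
\label{res}
\end{equation}
It follows that
\begin{equation}
\|\mathcal Rh\|\le{\rm const}\cdot C\,\|h\|_-.
\label{Rbound}
\end{equation}

\subsection{States supported away from the rim}

Take $f\in C_c^\infty(S)$. We cut off $\phi_m$ smoothly between $\ell/4$ and $\ell/2$,
so that $\phi_mf$ satisfies all the boundary conditions. The resulting errors decrease
faster than any power of $\ell$. As $\ell\ge1/\epsilon$ and $C=o(\epsilon^{-2})$, they
vanish even after multiplication by $C$, and we omit them. Then
\begin{equation}
(\mathcal L-E)\phi_mf=(a_m-a_n)\phi_mf+h_{m,\epsilon}/C,
\label{quasi}
\end{equation}
where
\begin{align}
h_{m,\epsilon}={}&-i\phi_m''f-(C+i)\epsilon^2\phi_m\nabla^2f+\zeta\phi_mf\nonumber\\
&+C\lambda(B-B_0)\phi_mf-\tfrac12C\lambda(Q+W)\phi_mf.
\end{align}

The term with $\nabla^2f$ tends to zero. We examine the three dipolar terms in turn.

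(i) The Poisson kernel gives $|B(x,\by)-B(0,\by)|\le{\rm const}\cdot\epsilon x(R/L)^3$
for $x\le\ell/2$. Moreover,
\[
C\lambda\epsilon(R/L)^3=(C\lambda\epsilon)^{1/4}
[C\lambda(R/L)^4]^{3/4}\epsilon^{3/4}\to0.
\]
By (\ref{U}), the term with $B$ tends to $-U\phi_mf$ in $L^2$.

(ii) $Q$ is the integral of the Poisson kernel with $t=\epsilon x$ over the complement
of $S$. Hence $0\le Q/\epsilon\le xV$ and $Q/\epsilon\to xV$. Since $V$ is bounded on
the support of $f$, we get $Q\phi_mf/\epsilon\to xV\phi_mf$ in $L^2$.

(iii) By (\ref{W}), for each $x$ the function $W\phi_mf/\epsilon$ tends in $L^2(S)$ to
$\frac12(\int\phi_m)\Lambda f$. Its norm is at most $\frac12(\int|\phi_m|)\|\nabla f\|$.
By dominated convergence it converges in $X_-$.

Thus $h_{m,\epsilon}\to h_m$ in $X_-$, where
\begin{align}
h_m={}&[-i\phi_m''+(\zeta-U-gxV)\phi_m]f\nonumber\\
&-\frac g2\Bigl(\int\phi_m\,dx\Bigr)\Lambda f.
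\end{align}

\subsection{Passage to the limit}

The projection $\Pi h=\int\phi_nh\,dx$ is bounded from $X_-$ to $L^2(S)$. From the
definitions of $\Phi_n$ and $\Psi_n$,
\begin{equation}
\Pi h_n=\mathcal Mf,\qquad\mathcal M=\zeta+ia_n/3-gK_n-U.
\end{equation}

For $m\ne n$, Eqs.~(\ref{quasi}) and (\ref{Rbound}) show that $\mathcal R\phi_mf$ is
bounded. Finite sums of such products $\phi_mf$ are dense in the kernel of $\Pi$,
because the $\phi_m$ are complete. Using (\ref{Rbound}) again, we conclude that
$\mathcal Rh/C\to0$ whenever $\Pi h=0$.

For $m=n$, Eq.~(\ref{quasi}) gives $\mathcal Rh_n/C\to\phi_nf$. Since
$h_n-\phi_n\mathcal Mf$ lies in the kernel of $\Pi$,
\begin{equation}
\mathcal R(\phi_n\mathcal Mf)/C\to\phi_nf.
\end{equation}
By Appendix \ref{AppSA}, the functions $\mathcal Mf$ are dense in $L^2(S)$ and
$\|\mathcal M^{-1}\|\le3/a_n$. (For $g=0$ this is obvious.) This is the step that makes
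a separate analysis of the rim unnecessary. With (\ref{Rbound}) it yields, for every
$h\in X_-$,
\begin{equation}
\mathcal Rh/C\to\phi_n\,\mathcal M^{-1}\Pi h\qquad\mbox{in }L^2.
\label{strong}
\end{equation}

Put $h=1$ and $\psi_\epsilon=(\mathcal R-\mathcal R_0)1/C$. By (\ref{R0}),
$\psi_\epsilon$ has the same limit (\ref{strong}). By the last form of (\ref{res}),
$\|(1+x)\psi_\epsilon\|$ is bounded. The region $x>X$ then contributes uniformly
$O(X^{-1/2})$ to $\langle1,\psi_\epsilon\rangle$, so we may pass to the limit:
\begin{align}
\langle1,\psi_\epsilon\rangle&\to2\Phi_n\langle1,\mathcal M^{-1}1\rangle_S\nonumber\\
&=-2\Phi_nA\int\frac{d\mu_n(t)}{t-\zeta-ia_n/3}.
\label{final}
\end{align}

It remains to estimate the background. The function $\psi=\mathcal R_01$ depends only
on $x$ and obeys $-(1+i/C)\psi''+(1+x)\psi=1$. Multiply this by $-\psi''^*$, integrate,
and take the real part. The right side vanishes by the boundary conditions, and we get
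$\|\psi'\|\le\|\psi\|=O(1)$. Hence
$\Imm\langle1,\mathcal R_01\rangle=-\|\psi'\|^2/C\to0$.

Together with (\ref{chiR}) and (\ref{final}) this proves (\ref{shape}) for each $\zeta$.
The derivative of $\langle1,\mathcal R1\rangle/C$ with respect to $\zeta$ is
$-\langle\mathcal R^\dagger1,\mathcal R1\rangle/C^2$. It is bounded by (\ref{Rbound}),
since $\mathcal R^\dagger$ is the complex conjugate of $\mathcal R$. The convergence is
therefore uniform for bounded $\zeta$.

\section{Wing of the spectral density\label{AppWing}}

Here we prove (\ref{cn}) and (\ref{log}) for a twice continuously differentiable rim.
We drop the index $n$ and write $J=K+u$. For $p>0$ the spectral theorem gives
\begin{align}
A\Sigma(p)&=\min_f\bigl[\langle f,Jf\rangle+p\|1-f\|^2\bigr],\label{var}\\
A\Sigma'(p)&=\|1-f_p\|^2,\label{der}
\end{align}
where $f_p=p(J+p)^{-1}1$ is the minimizer. We first find the growth of $\Sigma$, and
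then show that $p\Sigma'(p)$ has a limit.

\subsection{The coefficient of the logarithm}

From (\ref{Lambda}),
\begin{equation}
\langle f,\Lambda f\rangle=\int_SV|f|^2
+\frac1{4\pi}\int_S\!\int_S\frac{|f(\by)-f(\by')|^2}{|\by-\by'|^3}.
\label{form}
\end{equation}
Thus $J\ge\tilde V=(\Phi+\Psi)V$. For a smooth rim $\pi dV\to1$ uniformly as $d\to0$.
Minimizing pointwise in (\ref{var}), we find
\begin{equation}
A\Sigma(p)\ge\int_S\frac{p\tilde V}{p+\tilde V}=[Ac+o(1)]\ln p.
\end{equation}

For an upper bound take $f=\min(pd,1)$. Then $\int\tilde Vf^2=[Ac+o(1)]\ln p$, while
$p\|1-f\|^2$ and $\int uf^2$ are bounded. The double integral in (\ref{form}) is also
bounded. Indeed, one of its two points must lie in a strip of area $O(1/p)$, and the
integral over the other is at most
\[
\int\frac{\min(p^2|\by|^2,1)}{|\by|^3}\,d^2y=O(p).
\]
This proves (\ref{cn}).

\subsection{The layer at the rim}

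Let $k=\Phi\Lambda+\Psi/\pi x$ be the operator on the half-line. Take a smooth $v_0$
that vanishes near zero and equals $1$ for $x\ge1$. Then $(k+1)v_0-1$ is bounded and
decays as $1/x$, so it is square integrable.

By Appendix \ref{AppSA}, we can add functions from $C_c^\infty(0,\infty)$ to $v_0$ and
obtain a sequence $v_j$ with
\begin{equation}
e_j=(k+1)v_j-1\to0\quad\mbox{in }L^2(0,\infty).
\end{equation}
Since $k\ge0$, we have $\|v_i-v_j\|\le\|e_i-e_j\|$. Hence $\|1-v_j\|$ has a limit.

Fix $j$ and put $\tilde f(\by)=v_j(pd(\by))$. Consider the residual
$(J+p)\tilde f/p-1$ at a point with $d=x/p$. Magnify the neighborhood of this point
$p$ times. As $p\to\infty$, the function $\tilde f$ stays bounded and tends locally,
with two derivatives, to $v_j$ of the normal coordinate. Dominated convergence in
(\ref{Lambda}), together with $V/p\to1/\pi x$, shows that the residual tends to $e_j(x)$.

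Apart from the term $u\tilde f/p$, the residual is bounded by ${\rm const}/(1+x)$,
uniformly in $p$. For bounded $x$ this follows from the bound on the two derivatives.
For large $x$ it follows from $V\le1/d$ and from the fact that $\tilde f=1$ in a disk
of radius $d/2$ about the point. The term $u\tilde f/p$ has squared norm $O(p^{-2})$.

The length of a level line of $d$ is at most $P$ and tends to $P$ as $d\to0$. Dominated
convergence in $x$ now gives
\begin{align}
p\,\|(J+p)\tilde f/p-1\|^2&\to P\|e_j\|^2,\nonumber\\
p\,\|1-\tilde f\|^2&\to P\|1-v_j\|^2.
\end{align}
Because $\|p(J+p)^{-1}\|\le1$, the first line implies
$\limsup p\|\tilde f-f_p\|^2\le P\|e_j\|^2$. Letting $j\to\infty$, we see that
$p\|1-f_p\|^2$ has a limit. By (\ref{der}) and (\ref{cn}),
\begin{equation}
p\Sigma'(p)\to c,\qquad p\to+\infty.
\label{plimit}
\end{equation}

\subsection{Complex frequencies}

In the cut plane $\Sigma'(p)=\int t^2(t+p)^{-2}d\varrho$. For $t\ge0$ and
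$|\arg p|\le\pi-\vartheta$ we have $|t+p|\ge(t+|p|)\sin(\vartheta/2)$. The holomorphic
functions $p\mapsto\eta p\,\Sigma'(\eta p)$ are therefore locally bounded as
$\eta\to\infty$.

By (\ref{plimit}) they tend to $c$ on the positive axis. By Vitali's theorem they do so
locally uniformly in the cut plane. Dividing by $p$ and integrating from $1$ to $p$
gives (\ref{log}).

\begin{thebibliography}{99}
\bibitem{Meyerovich}A. E. Meyerovich, Phys. Lett. \textbf{A107}, 177 (1985).
\bibitem{Mullin}W. J. Mullin and J. W. Jeon, J. Low Temp. Phys. \textbf{88}, 433 (1992).
\bibitem{Fomin}I. A. Fomin, JETP Lett. \textbf{65}, 749 (1997).
\bibitem{VR}G. Vermeulen and A. Roni, Phys. Rev. Lett. \textbf{86}, 248 (2001).
\bibitem{Akimoto}H. Akimoto, D. Candela, J. S. Xia, W. J. Mullin, E. D. Adams, and
N. S. Sullivan, Phys. Rev. Lett. \textbf{90}, 105301 (2003); cond-mat/0209222.
\bibitem{Mineev}V. P. Mineev, cond-mat/0310620; cond-mat/0507675.
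\bibitem{PV}S. Perisanu and G. Vermeulen, Phys. Rev. B \textbf{73}, 214519 (2006).
\bibitem{Buu}O. Buu, D. Clubb, R. Nyman, J. R. Owers-Bradley, and R. K\"onig,
J. Low Temp. Phys. \textbf{128}, 123 (2002).
\bibitem{Ragan}R. J. Ragan, K. Grunwald, and C. Glenz, J. Low Temp. Phys.
\textbf{126}, 163 (2002); cond-mat/0502221.
\bibitem{KMV}P. L. Krotkov, V. P. Mineev, and G. A. Vermeulen, \emph{Effects of a
dipolar field in the spin dynamics of a Fermi liquid}, cond-mat/0101368.
\bibitem{Leggett}A. J. Leggett, J. Phys. C \textbf{3}, 448 (1970).
\bibitem{Yukawa}T. Yukawa and K. Abe, J. Appl. Phys. \textbf{45}, 3146 (1974).
\bibitem{Kakazei}G. N. Kakazei \emph{et al.}, Appl. Phys. Lett. \textbf{85}, 443 (2004).
\bibitem{Sauer}K. L. Sauer, F. Marion, P.-J. Nacher, and G. Tastevin, Phys. Rev. B
\textbf{63}, 184427 (2001).
\bibitem{films}\emph{NMR dynamics with large dipolar interactions in liquid helium-3
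films}, HAL archive, hal-02018522.
\bibitem{Landau}L. D. Landau, J. Phys. (USSR) \textbf{8}, 201 (1944).
\bibitem{KatoBook}T. Kato, \emph{Perturbation Theory for Linear Operators},
2nd edition, Chapter VIII, Springer, 1976.
\bibitem{Kato}T. Kato, Israel J. Math. \textbf{13}, 135 (1972).
\bibitem{Cordoba}A. C\'ordoba and D. C\'ordoba, Proc. Natl. Acad. Sci. USA
\textbf{100}, 15316 (2003).
\bibitem{Bogdan}K. Bogdan and B. Dyda, \emph{The best constant in a fractional Hardy
inequality}, arXiv:0807.1825.
\bibitem{Frank}R. L. Frank and K. Merz, \emph{On Sobolev norms involving Hardy
operators in a half-space}, arXiv:2303.05348.
\end{thebibliography}
\end{document}
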